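\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cover}[1]{\widetilde{#1}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Fsq}{F^{*2}}
\newcommand{\Adele}{\mathbb{A}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title[Exceptional representations of $GSpin(2n+1)$ are small]{Exceptional representations of odd general spin groups are small: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan proved that an exceptional representation of the double cover of $GSpin_{2n+1}$ over a $p$-adic field has no generic twisted Jacquet module attached to a partition with a part larger than $2$. We give a short proof, valid in every residual characteristic. The representation is a space of functions on the group, and we show that these functions are determined by their values on two Bruhat cells. This comes down to a comparison of square classes in rank two. The vanishing then follows by a dilation argument, for all unipotent classes at once.
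\end{abstract}

\maketitle

Let $F$ be a finite extension of $\mathbb{Q}_p$ and let $G=GSpin_{2n+1}(F)$ be split, $n\geq1$. We view $G$ as a Levi subgroup of $Spin_{2n+3}(F)$, and denote by $\cover{G}$ its preimage in the double cover of Matsumoto \cite{Mats}. To an exceptional character $\chi$ of the center of the covering torus, Kaplan \cite{Kap} attached an exceptional representation $\Theta$ of $\cover{G}$. It is the Langlands quotient of the principal series defined by $\chi$.

The unipotent classes of $G$ are indexed by the orthogonal partitions $\Orb$ of $2n+1$. Each class comes with a unipotent subgroup $V_{\Orb}$ and a family of generic characters of $V_{\Orb}$, see Section~\ref{sub:classes}. Let $\Orb_0$ be the largest class whose parts are at most $2$, namely $(2^n1)$ for even $n$ and $(2^{n-1}1^3)$ for odd $n$. Our goal is a simple proof of the main theorem of \cite{Kap} (Theorem~1, stated there for odd $p$).

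\begin{theorem}\label{thm:local}
Suppose that $\Orb$ is greater than $\Orb_0$ or is not comparable with it. Then for every generic character of $V_{\Orb}$, the corresponding twisted Jacquet module of $\Theta$ vanishes.
\end{theorem}

The proof is completed in Section~\ref{sub:vanishing}. We realize $\Theta$ as a space of vector-valued functions on $\cover{G}$, equivariant on the left under a Borel subgroup $B^-$. Let $Q\supset B^-$ be the stabilizer of an isotropic line and let $P_{\alpha_1}\supset B^-$ be the parabolic subgroup of semisimple rank one attached to the first simple root. There are $2n$ double cosets in $B^-\backslash G/Q$, and $P_{\alpha_1}Q$ is the union of the two smallest. Theorem~\ref{thm:local} is deduced from the following uniqueness property.

\begin{theorem}\label{thm:unique}
Let $n\geq2$. A function in $\Theta$ which vanishes on $P_{\alpha_1}Q$ is identically zero.
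\end{theorem}

This is proved in Section~\ref{sub:unique}. The mechanism is as follows. Along a long simple root, the Fourier transform at $a$ of a function in $\Theta$ takes its value in an eigenspace of the coroot, determined by the square class of $a$. Two adjacent long coroots have no common eigenvector, and an anisotropic binary quadratic form represents more than one square class. These two facts allow vanishing to spread from each double coset to the next.

As usual, the local result has a global consequence, which contains Theorem~2 of \cite{Kap}. It is proved in Section~\ref{sec:global}.

\begin{theorem}\label{thm:global}
Let $\Pi$ be an irreducible genuine automorphic representation of the double cover of $GSpin_{2n+1}$ over a number field, which is exceptional at some finite place. For $\Orb$ as in Theorem~\ref{thm:local}, all generic Fourier coefficients attached to $\Orb$ vanish on $\Pi$.
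\end{theorem}

Exceptional representations go back to Kazhdan and Patterson \cite{KP} for covers of $GL_n$. They were constructed for $SO_{2n+1}$ by Bump, Friedberg and Ginzburg \cite{BFG}, and for double covers of simply connected Chevalley groups by Loke and Savin \cite{LS}. The proof of Theorem~\ref{thm:local} in \cite{Kap} follows \cite{BFG,BFG2}. It first develops a block-compatible cocycle and a substitute for the tensor product, and describes the Jacquet modules of $\Theta$ along maximal parabolic subgroups. The class $(31^{2n-2})$ is then treated using the Weil representation of $\cover{Sp}_4$, induction on $n$, exchange of roots, a supercuspidality argument, Bruhat theory and the non-genericity of exceptional representations of $\cover{GL}_n$, $n\geq3$. The other classes are reduced to this one. None of these ingredients is used here. From the theory of covering groups we need only two relations in the torus and Weil's formula for a Gaussian integral.

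The assumption that $p$ is odd entered \cite{Kap} through the non-genericity just mentioned. Kaplan \cite{Kap2} (Theorem~2.6) later established the latter for $p=2$ as well, completing a result of Flicker, Kazhdan and Savin \cite{FKS}. Thus the case $p=2$ of Theorem~\ref{thm:local} is not new, although our argument does not distinguish it from the others.

A different approach is due to Karasiewicz, Okada and Wang \cite{KOW}, who proved a conjecture of Gao and Tsai \cite{GT} on the stable wave front set of theta representations; see also Gao and Wang \cite{GW}. It applies to far more general covers. It requires $p$ to be large, and it relies on a reduction to finite groups of Lie type, on pro-$p$ Iwahori--Hecke algebras and on Lusztig's formula for the Kawanaka wave front set.

Several of our ideas are borrowed. Studying an exceptional representation through the rank one factors of the long intertwining operator is the method of \cite{KP}. Lemma~\ref{lem:rank one} expresses the well known fact that in rank one we obtain even Weil representations, each of which sees a single square class (see Gelbart and Piatetski-Shapiro \cite{GPS}). Measuring a representation by the spectrum of an abelian unipotent radical is due to Howe \cite{Howe}, and the role of the null cone for $\Theta$ was found in \cite{BFG}. The dilation in Section~\ref{sub:vanishing} is an elementary form of the technique of Rodier \cite{Rod} and M{\oe}glin and Waldspurger \cite{MW}. We do not know of an earlier appearance of Theorem~\ref{thm:unique} or of Lemma~\ref{lem:rank two}, from which it follows. The results of \cite{Kap} on the constant term and on co-periods are not discussed here.

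\tableofcontents

\section{Preliminaries}

\subsection{The groups}\label{sub:groups}
Let $W$ be the split quadratic space of dimension $2n+1$ over $F$, with bilinear form $\langle\,,\rangle$. The group $G$ acts on $W$ through its surjection onto $SO(W)$. Fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$. The nonzero weights of $T$ on $W$ are $\pm\epsilon_i$, $1\leq i\leq n$, with weight vectors $e_{\pm i}$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, which are long, and $\alpha_n=\epsilon_n$, which we call short even if $n=1$. For a root $\alpha$, let $U_{\alpha}=\{x_{\alpha}(z):z\in F\}$ be the root subgroup and $s_{\alpha}$ the reflection.

For simple roots $\alpha$ and $\beta$ put $P_{\alpha}=\langle B^-,U_{\alpha}\rangle$ and $P_{\alpha,\beta}=\langle P_{\alpha},P_{\beta}\rangle$. Let $Q$ be the stabilizer of the line $Fe_{-1}$. The double cosets in $B^-\backslash G/Q$ are indexed by the weights $\mu=\pm\epsilon_i$: we set $\Omega(\mu)=B^-wQ$, where $w$ is any Weyl element with $w\epsilon_1=\mu$. By the Bruhat decomposition,
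\begin{equation}\label{eq:bruhat}
P_{\alpha}\Omega(\mu)=\Omega(\mu)\cup\Omega(s_{\alpha}\mu).
\end{equation}

Let $\g=\mathfrak{so}(W)$ and $\kappa(X,Y)=\frac12\operatorname{tr}(XY)$. For $x,y\in W$, let $x\wedge y\in\g$ be the map $v\mapsto\langle y,v\rangle x-\langle x,v\rangle y$. Then
\begin{equation}\label{eq:kappa}
\kappa(X,x\wedge y)=\langle Xx,y\rangle\qquad(X\in\g).
\end{equation}
If $e\neq0$ is isotropic, $W_e=e^{\perp}/Fe$ is a nondegenerate quadratic space. The map $y\mapsto u_e(y)=\exp(e\wedge y)$ is an isomorphism from $W_e$ onto the unipotent radical of the stabilizer of $Fe$ in $G$.

\subsection{The double cover}
The preimage in $\cover{G}$ of a subgroup $H<G$ is denoted $\cover{H}$. The cover splits uniquely over each unipotent algebraic subgroup, and we regard these as subgroups of $\cover{G}$. The lift of $\exp Z$ is the square of either preimage of $\exp(Z/2)$, so it is continuous in $Z$ and compatible with conjugation.

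For a simple root $\alpha$, let $S_{\alpha}<\cover{G}$ be generated by $U_{\alpha}$ and $U_{-\alpha}$. It projects onto a copy of $SL_2(F)$. For $t\in F^*$ define the following elements of $S_{\alpha}$:
\[
w_{\alpha}(t)=x_{\alpha}(t)x_{-\alpha}(-t^{-1})x_{\alpha}(t),\qquad w_{\alpha}=w_{\alpha}(1),\qquad h_{\alpha}(t)=w_{\alpha}(t)w_{\alpha}^{-1}.
\]
These definitions give at once
\begin{equation}\label{eq:sl2}
x_{-\alpha}(-t^{-1})=x_{\alpha}(-t)h_{\alpha}(t)w_{\alpha}x_{\alpha}(-t).
\end{equation}
Let $(\,,)$ be the quadratic Hilbert symbol. If $\alpha$ is a long simple root and $\beta$ is an adjacent long simple root, then
\begin{equation}\label{eq:torus}
h_{\alpha}(s)h_{\alpha}(t)=(s,t)h_{\alpha}(st),\qquad
h_{\alpha}(s)h_{\beta}(t)=(s,t)h_{\beta}(t)h_{\alpha}(s).
\end{equation}
These are among the defining relations of the cover (\cite{Mats}, see also \cite{BLS} Section~1).

\subsection{The Weil index}
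Fix a nontrivial character $\psi$ of $F$ and the self-dual measure on $F$. For $\varphi\in L^1(F)$ put $\widehat{\varphi}(a)=\int_F\varphi(z)\psi(-az)dz$. For $a\in F^*$ let $\gamma(a)$ be the Weil index of $y\mapsto\psi(ay^2)$. It has absolute value $1$, depends only on $a\Fsq$, and satisfies $\gamma(ab)\gamma(1)=(a,b)\gamma(a)\gamma(b)$. Weil's formula states that
\[
\int_F\varphi(y)\psi(ay^2)dy=\gamma(a)|2a|^{-1/2}\int_F\widehat{\varphi}(y)\psi(-y^2/4a)dy
\]
for every Schwartz function $\varphi$ (\cite{We} Section~14; see also the appendix of \cite{Rao}). Apply it to the characteristic function of a fractional ideal $\mathfrak{b}$. Then $\widehat{\varphi}(y)dy$ is a probability measure, which shrinks to the origin as $\mathfrak{b}$ grows. Hence $I_{\mathfrak{b}}(a)=\int_{\mathfrak{b}}\psi(ay^2)dy$ satisfies
\begin{equation}\label{eq:weil}
|I_{\mathfrak{b}}(a)|\leq|2a|^{-1/2},\qquad\lim_{\mathfrak{b}\to F}I_{\mathfrak{b}}(a)=\gamma(a)|2a|^{-1/2}.
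\end{equation}

\subsection{Exceptional representations}
A genuine character $\chi$ of the center of $\cover{T}$ is exceptional if, for all $t\in F^*$,
\[
\chi(h_{\alpha_i}(t^2))=|t|\quad(i<n),\qquad\chi(h_{\alpha_n}(t))=|t|.
\]
Let $(\rho,E)$ be the irreducible representation of $\cover{T}$ with central character $\chi$. It is finite dimensional. The principal series $V(\chi)$ consists of the smooth functions $f:\cover{G}\to E$ with $f(tug)=\delta_B^{1/2}(t)\rho(t)f(g)$ for $t\in\cover{T}$ and $u\in N$. Put
\[
Jf(g)=\int_{N^-}f(ug)du.
\]
The norm of $f$ is bounded by a multiple of the spherical vector in the principal series of $G$ induced from $|\chi|$. Since $|\chi|$ is in the open positive chamber, the integral converges absolutely (\cite{Cas} Section~3). Also $J\neq0$, because $BN^-$ is open.

Up to a left translation, $J$ is the long intertwining operator. Its image is therefore the exceptional representation $\Theta$, as defined in \cite{Kap} (Section~2.3.1). We never use the irreducibility of this image. A reader who defines $\Theta$ as the unique irreducible quotient of $V(\chi)$ need only note that the image of $J$ maps onto it, and that the vanishing of a twisted Jacquet module passes to quotients.

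The group $\cover{G}$ acts on $\Theta$ by right translations, written $\theta\mapsto g\cdot\theta$. Each $\theta\in\Theta$ is locally constant and satisfies $\theta(tug)=\delta_B^{-1/2}(t)\rho(t)\theta(g)$ for $t\in\cover{T}$ and $u\in N^-$. So its zero set is the preimage of an open and closed subset of $B^-\backslash G$. In particular it makes sense to say that $\theta$ vanishes on a subset of $G$.

\subsection{Unipotent classes and generic characters}\label{sub:classes}
Let $\Orb=(r_1\geq\ldots\geq r_m)$ be a partition of $2n+1$ in which the even parts have even multiplicities. Let $h_{\Orb}$ be a dominant cocharacter of $T$ whose weights on $W$ are the numbers $r_i-1,r_i-3,\ldots,1-r_i$, $1\leq i\leq m$. It defines a grading $\g=\bigoplus_j\g_j$, and $V_{\Orb}=\exp\g_{\geq2}$. Denote the centralizer of $h_{\Orb}$ in $G$ by $M$. Each $X\in\g_{-2}$ gives a character
\[
\psi_X(\exp Z)=\psi(\kappa(X,Z))\qquad(Z\in\g_{\geq2})
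\]
of $V_{\Orb}$. The generic characters are those $\psi_X$ for which $X$ lies in the open orbit of $M$ on $\g_{-2}$, over the algebraic closure.

There is an $\mathfrak{sl}_2$-triple with neutral element $h_{\Orb}$ whose nilnegative element $X_0$ has Jordan type $\Orb$. Since $[\g_0,X_0]=\g_{-2}$, the open orbit is that of $X_0$. If $\Orb$ is as in Theorem~\ref{thm:local}, then $r_1\geq3$. Therefore
\begin{equation}\label{eq:generic}
X^2\neq0\quad\text{whenever $\Orb$ is as in Theorem~\ref{thm:local} and $\psi_X$ is generic.}
\end{equation}

\begin{remark}
In \cite{Kap} (Section~2.3.2) genericity is phrased in terms of the abelianization of $V_{\Orb}$, which is $\g_2\oplus\g_3$, and the connected stabilizer of a generic character has the same type as that of $X_0$. This forces the character to be trivial on $\exp\g_3$, as is noted in the proof of Theorem~1 there, so the definitions agree. Indeed, in $SO(W)$ the element $h_{\Orb}(-1)$ lies in the connected stabilizer of $X_0$ and acts by $-1$ on $\g_3$.

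Triviality on $\exp\g_3$ cannot be dropped. For $\Orb=(3,2,2)$ the group $V_{\Orb}$ is abelian, and its highest root subgroup lies in $\exp\g_3$ and acts nontrivially on $\Theta$. So some character which is nontrivial on this subgroup has a nonzero Jacquet module. Conjugation by $\exp\g_1$ puts its restriction to $\exp\g_2$ in general position.
\end{remark}

\section{Local theory}

\subsection{Rank one}
Let $\alpha$ be a long simple root. By \eqref{eq:torus} and the definition of $\chi$, the operators $|t|^{-1/2}\gamma(1)\gamma(t)^{-1}\rho(h_{\alpha}(t))$ form a representation of the finite group $F^*/\Fsq$. Its characters are the functions $t\mapsto(c,t)$. Hence $E=\bigoplus_{c\in F^*/\Fsq}E_{\alpha,c}$, where
\[
E_{\alpha,c}=\{v\in E:\rho(h_{\alpha}(t))v=|t|^{1/2}\gamma(ct)\gamma(c)^{-1}v\ \text{ for all }t\in F^*\}.
\]
We also put $E_{\alpha,0}=0$. If $\beta$ is an adjacent long simple root, choose $s,t$ with $(s,t)=-1$. Then $\rho(h_{\alpha}(s))$ and $\rho(h_{\beta}(t))$ anticommute by \eqref{eq:torus}, so they have no common eigenvector. Thus
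\begin{equation}\label{eq:disjoint}
E_{\alpha,a}\cap E_{\beta,b}=0\qquad(a,b\in F).
\end{equation}

\begin{lemma}\label{lem:rank one}
Let $\alpha$ be a simple root, $\theta\in\Theta$ and $g\in\cover{G}$.
\begin{enumerate}
\item If $\alpha$ is short, then $\theta(mg)=\theta(g)$ for all $m\in S_{\alpha}$.
\item If $\alpha$ is long and $z\mapsto\theta(x_{\alpha}(z)g)$ has compact support, then for every $a\in F$,
\[
\int_F\theta(x_{\alpha}(z)g)\psi(-az)dz\in E_{\alpha,a}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=Jf$ and $N^-=N'U_{-\alpha}$, where $N'$ is the unipotent radical of $P_{\alpha}$. Put $f_{\alpha}(g)=\int_{N'}f(ug)du$, so that $\theta(g)=\int_Ff_{\alpha}(x_{-\alpha}(y)g)dy$. By Fubini's theorem and the smoothness of $f$, the function $f_{\alpha}$ is defined everywhere, and it is right invariant under an open subgroup. Since $S_{\alpha}$ normalizes $N'$ and preserves its measure, \eqref{eq:sl2} gives
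\begin{equation}\label{eq:inversion}
f_{\alpha}(x_{-\alpha}(-t^{-1})g)=|t|\rho(h_{\alpha}(t))\varphi(-t),\qquad\text{where }\varphi(t)=f_{\alpha}(w_{\alpha}x_{\alpha}(t)g).
\end{equation}
Replace $g$ by $x_{\alpha}(z)g$ and substitute $y=-t^{-1}$. We obtain
\begin{equation}\label{eq:convolution}
\theta(x_{\alpha}(z)g)=\int_F|t|^{-1}\rho(h_{\alpha}(t))\varphi(z-t)dt.
\end{equation}
If $\alpha$ is short, then $\rho(h_{\alpha}(t))=|t|$ and this is independent of $z$. So $\theta$ is left invariant under $U_{\alpha}$ as well as $U_{-\alpha}$, which proves (1).

Let $\alpha$ be long. We use a subscript $c$ for the component in $E_{\alpha,c}$. The left side of \eqref{eq:inversion} is bounded for $|t|\geq1$, whence $\varphi(t)=O(|t|^{-3/2})$ and $\varphi$ is integrable. As $\varphi$ is invariant under an open subgroup of $F$, the continuous function $\widehat{\varphi}$ has compact support. Put $A=\gamma(c)^{-1}|2c|^{1/2}$. By \eqref{eq:convolution}, \eqref{eq:weil} and dominated convergence,
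\[
\theta_c(x_{\alpha}(z)g)=A\lim_{\mathfrak{b}\to F}\int_FI_{\mathfrak{b}}(ct)\varphi_c(z-t)dt=A\int_F\psi(czy^2)\widehat{\varphi}_c(cy^2)dy.
\]
Suppose that $a$ is outside the closed set $c\Fsq\cup\{0\}$. If $\mathfrak{a}$ is a sufficiently large fractional ideal, then $\int_{\mathfrak{a}}\psi((cy^2-a)z)dz=0$ for all $y\in F$. Hence the integral in (2) has no component in $E_{\alpha,c}$. This proves (2) for $a\neq0$. Finally, the integral is locally constant in $a$, and every neighborhood of $0$ meets every square class. So its value at $0$ lies in all the spaces $E_{\alpha,c}$, and is zero.
\end{proof}

\subsection{Rank two}
The next lemma is the main step.

\begin{lemma}\label{lem:rank two}
Let $\alpha$ be a long simple root and let $\beta$ be an adjacent simple root. Put $Y=P_{\beta}P_{\alpha}$ if $\beta$ is long and $Y=P_{\beta}P_{\alpha}P_{\beta}$ if $\beta$ is short. Let $g\in G$. If $\theta\in\Theta$ vanishes on $Yg$, then it vanishes on $P_{\alpha,\beta}g$.
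\end{lemma}

\begin{proof}
Let $k=1$ if $\beta$ is long and $k=2$ if $\beta$ is short. Let $U$ be the abelian group $\prod_{j=0}^kU_{\alpha+j\beta}$ and let $w$ be the longest element of $\langle s_{\alpha},s_{\beta}\rangle$. In both cases $Y$ is the complement in $P_{\alpha,\beta}$ of the open cell $P_{\beta}wB^-=P_{\beta}Uw$. After a right translation of $\theta$, we may therefore assume that $\theta$ vanishes on $P_{\alpha,\beta}$ outside $P_{\beta}U$. We must show that it also vanishes on $P_{\beta}U=B^-S_{\beta}U$.

The support of $\theta$ in $B^-\backslash P_{\alpha,\beta}$ is compact. Its image in $P_{\beta}\backslash P_{\alpha,\beta}$ lies in the open subset $U$, hence in a compact open subgroup $U_0<U$. For a character $\xi$ of $U$ put
\[
\theta_{\xi}=\int_{U_0}\xi(u)^{-1}\,u\cdot\theta\,du\in\Theta.
\]
If $m\in S_{\beta}$, then $u\mapsto\theta(mu)$ is supported in $U_0$, so $\theta_{\xi}(m)=\int_U\theta(mu)\xi(u)^{-1}du$. By Fourier inversion it is enough to prove that each $\theta_{\xi}$ vanishes on $S_{\beta}$.

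Define $a(m)\in F$ by $\xi(m^{-1}x_{\alpha}(z)m)=\psi(a(m)z)$. In the integral over $U$, integrate first over $m^{-1}U_{\alpha}m$. Lemma~\ref{lem:rank one}~(2) shows that
\begin{equation}\label{eq:eigen}
\theta_{\xi}(m)\in E_{\alpha,a(m)}\qquad(m\in S_{\beta}).
\end{equation}
The group $S_{\beta}$ acts on $U$ through the $k$-th symmetric power of the standard representation $F^2$ of $SL_2(F)$. Let $v$ and $v'$ be nonzero vectors of $F^2$ fixed by $U_{-\beta}$ and $U_{\beta}$, respectively. The subgroup $U_{\alpha}$ is the line spanned by $v^k$. Hence
\[
a(m)=\Lambda(m^{-1}v)
\]
for a form $\Lambda$ of degree $k$ on $F^2$. Note that $m^{-1}v$ runs over all nonzero vectors.

\emph{Assume $\beta$ is short.} By Lemma~\ref{lem:rank one}~(1), $\theta_{\xi}$ is constant on $S_{\beta}$. If the constant is not zero, \eqref{eq:eigen} shows that the quadratic form $\Lambda$ is anisotropic and represents a single square class. But an anisotropic binary form is a multiple of the norm form of a quadratic extension. It therefore represents half of the square classes, and there are at least four of them. So the constant is zero.

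\emph{Assume $\beta$ is long.} The linear form $\Lambda$ has a nonzero kernel, so there is $m_0\in S_{\beta}$ with $\Lambda(m_0^{-1}v')=0$. Since $w_{\beta}^{-1}v\in Fv'$ and $x_{\beta}(-z)v\in v+Fv'$,
\[
a(w_{\beta}m_0)=0,\qquad a(x_{\beta}(z)m_0)=a(m_0)\quad(z\in F).
\]
By \eqref{eq:eigen} we have $\theta_{\xi}(w_{\beta}m_0)=0$, and the function $z\mapsto\theta_{\xi}(x_{\beta}(z)m_0)$ takes values in $E_{\alpha,a(m_0)}$. This function has compact support, because $B^-x_{\beta}(z)$ tends to $B^-w_{\beta}$ as $|z|\to\infty$. Apply Lemma~\ref{lem:rank one}~(2) to the root $\beta$. The Fourier transform of the function at any $b\in F$ lies in $E_{\alpha,a(m_0)}\cap E_{\beta,b}$, which is zero by \eqref{eq:disjoint}. Thus $\theta_{\xi}$ vanishes on $U_{\beta}m_0\cup\{w_{\beta}m_0\}$. These elements represent $B^-\backslash P_{\beta}$, so $\theta_{\xi}$ vanishes on $S_{\beta}$.
\end{proof}

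\subsection{The uniqueness property}\label{sub:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\theta\in\Theta$ vanish on $P_{\alpha_1}Q=\Omega(\epsilon_1)\cup\Omega(\epsilon_2)$. Let $\mathcal{Z}$ be the set of weights $\mu$ such that $\theta$ vanishes on $\Omega(\mu)$. Suppose that $\alpha$ and $\beta$ are adjacent long simple roots and $s_{\alpha}\mu=\mu$. Then $P_{\beta}P_{\alpha}\Omega(\mu)=\Omega(\mu)\cup\Omega(s_{\beta}\mu)$ by \eqref{eq:bruhat}, so Lemma~\ref{lem:rank two} gives
\begin{equation}\label{eq:rule}
\mu,\ s_{\beta}\mu\in\mathcal{Z}\quad\Longrightarrow\quad s_{\alpha}s_{\beta}\mu\in\mathcal{Z}.
\end{equation}
We now go through the weights in the order $\epsilon_1,\ldots,\epsilon_n,-\epsilon_n,\ldots,-\epsilon_1$. The first two are in $\mathcal{Z}$.
\begin{enumerate}
\item For $i=2,\ldots,n-1$, apply \eqref{eq:rule} with $(\mu,\beta,\alpha)=(\epsilon_{i-1},\alpha_{i-1},\alpha_i)$ to get $\epsilon_{i+1}\in\mathcal{Z}$.
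\item By Lemma~\ref{lem:rank one}~(1), $\theta$ vanishes on $P_{\alpha_n}\Omega(\epsilon_n)$. Hence $-\epsilon_n\in\mathcal{Z}$.
\item Now $\theta$ vanishes on $P_{\alpha_n}P_{\alpha_{n-1}}P_{\alpha_n}\Omega(\epsilon_{n-1})=\Omega(\epsilon_{n-1})\cup\Omega(\epsilon_n)\cup\Omega(-\epsilon_n)$. By Lemma~\ref{lem:rank two} it vanishes on $P_{\alpha_{n-1},\alpha_n}\Omega(\epsilon_{n-1})$. Hence $-\epsilon_{n-1}\in\mathcal{Z}$.
\item For $i=n-1,\ldots,2$, apply \eqref{eq:rule} with $(\mu,\beta,\alpha)=(-\epsilon_{i+1},\alpha_i,\alpha_{i-1})$ to get $-\epsilon_{i-1}\in\mathcal{Z}$.
\end{enumerate}
Therefore $\theta=0$.
\end{proof}

For a lattice $L\subset W_e$, let $L^*=\{b\in W_e:\psi(\langle b,y\rangle)=1\text{ for all }y\in L\}$.

\begin{corollary}\label{cor:cone}
Let $n\geq1$, let $e\neq0$ be isotropic, let $L\subset W_e$ be a lattice and $b\in W_e$. Suppose that some nonzero $\theta\in\Theta$ satisfies $u_e(y)\cdot\theta=\psi(\langle b,y\rangle)\theta$ for all $y\in L$. Then $b+L^*$ meets the null cone $\{v\in W_e:\langle v,v\rangle=0\}$.
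\end{corollary}

\begin{proof}
By Witt's theorem we may assume $e=e_{-1}$. If $n=1$, the normal subgroup $S_{\alpha_1}$ acts trivially on $\Theta$ by Lemma~\ref{lem:rank one}~(1), so $b\in L^*$.

Let $n\geq2$. By Theorem~\ref{thm:unique} there are $g_1\in\cover{P}_{\alpha_1}$ and $g_2\in\cover{Q}$ with $\theta(g_1g_2)\neq0$. Let $v$ be the image of $g_2^{-1}e_{-2}$ in $W_e$. It is isotropic. If $y\in W_e$ is orthogonal to $v$, then $g_2y$ has no $e_2$-component. So $g_2u_e(y)g_2^{-1}$ has no component in $U_{-\alpha_1}$, and lies in the unipotent radical of $P_{\alpha_1}$. Since $\theta$ is left invariant under this radical, which is normalized by $g_1$, we get $\theta(g_1g_2u_e(y))=\theta(g_1g_2)$. Thus $b$ belongs to the annihilator of $L\cap v^{\perp}$, which is $L^*+Fv$.
\end{proof}

\subsection{Vanishing results}\label{sub:vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
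Let $X\in\g_{-2}$ and assume that the Jacquet module of $\Theta$ with respect to $V_{\Orb}$ and $\psi_X$ is nonzero. By \eqref{eq:generic} it suffices to show that $X^2=0$. Choose a functional $\lambda$ on $\Theta$ which transforms under $V_{\Orb}$ by $\psi_X$, and choose $\theta$ with $\lambda(\theta)\neq0$.

Let $e\neq0$ be any isotropic vector. Since $Xe\in e^{\perp}$, it has an image $b\in W_e$. We claim that $\langle b,b\rangle=0$.

Fix a non-Archimedean norm on $W_e$. By the inverse function theorem, for small $y\in W_e$ we can write
\[
u_e(y)=\exp(Z_2)\exp(Z_1)\,m\exp(Z_-),\qquad Z_2\in\g_{\geq2},\ Z_1\in\g_1,\ m\in\cover{M},\ Z_-\in\g_{<0}.
\]
Here $Z_1$ and $Z_-$ are $O(|y|)$, and $Z_2$ is the $\g_{\geq2}$-component of $e\wedge y$ up to $O(|y|^2)$. The lifts of unipotent elements are continuous, so $m\to1$ as $y\to0$. By \eqref{eq:kappa},
\begin{equation}\label{eq:first order}
\kappa(X,Z_2)=\langle b,y\rangle+O(|y|^2).
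\end{equation}

Let $s\in\Fsq$ with $|s|\geq1$, and let $t$ be a lift of $h_{\Orb}(s)$. Up to sign, $t$ is the square of an element whose image is central in $M$, so $t$ is central in $\cover{M}$. Hence
\[
tu_e(y)t^{-1}=\exp(\Ad(t)Z_2)\cdot\exp(sZ_1)\,m\exp(\Ad(t)Z_-).
\]
Let $L=\{y\in W_e:|y|\leq\eta\}$, where $\eta>0$ is small and independent of $s$, and take $y\in s^{-1}L$. Then $sZ_1$ and $\Ad(t)Z_-$ are $O(\eta)$ and $m$ is close to $1$, uniformly in $s$. So the last three factors fix $\theta$. By \eqref{eq:first order},
\[
\kappa(X,\Ad(t)Z_2)=s^2\kappa(X,Z_2)=\langle s^2b,y\rangle+O(\eta^2),
\]
and $\psi$ is trivial on the error term. Therefore
\[
\lambda(tu_e(y)t^{-1}\cdot\theta)=\psi(\langle s^2b,y\rangle)\lambda(\theta)\qquad(y\in s^{-1}L).
\]
It follows that the vector
\[
\theta'=\int_{s^{-1}L}\psi(-\langle s^2b,y\rangle)\,u_e(y)t^{-1}\cdot\theta\,dy
\]
satisfies $\lambda(t\cdot\theta')\neq0$. So $\theta'\neq0$, and Corollary~\ref{cor:cone} applies to it, with $s^2b$ and the lattice $s^{-1}L$. We find that $s^2b+sL^*$ meets the null cone, hence so does $b+s^{-1}L^*$. Letting $|s|\to\infty$ proves the claim.

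We have shown that $\langle X^2e,e\rangle=-\langle Xe,Xe\rangle=0$ for all isotropic $e\in W$. These vectors are Zariski dense in the irreducible quadric $\langle v,v\rangle=0$. So the quadratic form $\langle X^2v,v\rangle$ is a multiple of $\langle v,v\rangle$, and the self-adjoint operator $X^2$ is a scalar. Since $X$ is nilpotent, $X^2=0$.
\end{proof}

\section{Global theory}\label{sec:global}
Now let $F$ be a number field with ring of ad\`eles $\Adele$, and let $\psi$ be a nontrivial character of $F\backslash\Adele$. Define $V_{\Orb}$ and $\psi_X$ as in Section~\ref{sub:classes}, with $X\in\g_{-2}(F)$. The Fourier coefficient of an automorphic form $\phi$ is
\[
\mathcal{F}_X(\phi)=\int_{V_{\Orb}(F)\backslash V_{\Orb}(\Adele)}\phi(u)\psi_X(u)^{-1}du.
\]

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $\nu$ be a finite place at which $\Pi_{\nu}$ is exceptional, and let $\psi_X$ be generic. Its component at $\nu$ is also generic, and $\mathcal{F}_X$ transforms under $V_{\Orb}(F_{\nu})$ by this component. As a representation of the local covering group at $\nu$, the space of $\Pi$ is a direct sum of copies of $\Pi_{\nu}$. By Theorem~\ref{thm:local}, $\mathcal{F}_X$ vanishes on each of them.
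\end{proof}

\end{document}
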